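\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Ordering dilate sums by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    A multiset $\Lambda=\{\lambda_1,\ldots,\lambda_n\}$ of non-zero integers and a finite
    set $A\subseteq\Z$ determine the dilate sum
    $\Lambda\cdot A=\lambda_1\cdot A+\cdots+\lambda_n\cdot A$. Building on work of
    Kravitz~\cite{Kravitz}, Pebody~\cite{Pebody} recently proved that one can choose $A$ so that
    \[|\Lambda_1\cdot A|>|\Lambda_2\cdot A|>\cdots>|\Lambda_k\cdot A|\]
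    unless a simple combinatorial condition, called domination, forbids it for some pair of the
    multisets. He also proved a version for several sets.

    We give a short proof of both theorems. The earlier arguments rest on an inductive
    construction of Ruzsa, which builds a cyclic group in many rounds. We replace that
    construction by a single formula in an infinite product of cyclic groups, and use
    compactness to pass to a finite quotient.
\end{abstract}

\section{Introduction}\label{s:introduction}
Let $A$ be a subset of an abelian group and let $\Lambda=\{\lambda_1,\ldots,\lambda_n\}$ be a
multiset. Throughout, multisets are finite and consist of non-zero integers. The associated
\emph{dilate sum} is
\[\Lambda\cdot A:=\{\lambda_1a_1+\cdots+\lambda_na_n:a_1,\ldots,a_n\in A\},\]
which is $\{0\}$ if $n=0$. When $\Lambda$ consists of $h$ ones we write it as $hA$.
We put $[n]:=\{1,\ldots,n\}$ and $\Z_n:=\Z/n\Z$, and we identify a finite product of cyclic groups
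of pairwise coprime orders with a single cyclic group by the Chinese Remainder Theorem.

Let $r$ be a non-zero real number. In the terminology of~\cite{Kravitz,Pebody}, the multiset
$\Phi=\{\mu_1,\ldots,\mu_m\}$ \emph{$r$-dominates} $\Lambda$ if there are disjoint
\emph{blocks} $S_1,\ldots,S_n\subseteq[m]$ with
\[\sum_{h\in S_j}\mu_h=r\lambda_j\quad(1\le j\le n),\]
and it \emph{dominates} $\Lambda$ if this happens for some $r\ne0$. In that case, using one
element of $A$ throughout each block shows that $|\Phi\cdot A|\ge|\Lambda\cdot A|$ for every
finite non-empty $A\subseteq\Z$. Kravitz~\cite[Theorem 1.2]{Kravitz} proved that no other pair of
multisets satisfies this inequality for all $A$. He asked, for sums and differences, whether new
obstructions appear when several inequalities are imposed together. Pebody showed that they do not.

\begin{theorem}[Theorem 1.2 of~\cite{Pebody}]\label{t:main}
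    Let $\Lambda_1,\ldots,\Lambda_k$ be multisets, none of which dominates an earlier one.
    Then some finite set $A\subseteq\Z$ satisfies
    \[|\Lambda_1\cdot A|>|\Lambda_2\cdot A|>\cdots>|\Lambda_k\cdot A|.\]
\end{theorem}

The same is true of sums that involve more than one set.

\begin{theorem}[Theorem 1.3 of~\cite{Pebody}]\label{t:several}
    Let $\Lambda_{i,j}$ $(i\in[k],\ j\in[\ell])$ be multisets. Assume that there are no
    $i<i'$ and $r\ne0$ such that $\Lambda_{i',j}$ $r$-dominates $\Lambda_{i,j}$ for all
    $j\in[\ell]$. Then there are finite sets $A_1,\ldots,A_\ell\subseteq\Z$ for which
    \[|\Lambda_{i,1}\cdot A_1+\cdots+\Lambda_{i,\ell}\cdot A_\ell|\]
    is a strictly decreasing function of $i\in[k]$.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. As in~\cite{Kravitz,Pebody}, the
difficulty lies in a statement about cyclic groups. The following form of it combines Lemma~1.4
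and the harder half of Theorem~1.5 of~\cite{Pebody}; the latter answers a question raised by work
of Nathanson~\cite{Nathanson}.

\begin{lemma}\label{l:key}
    Let $\Lambda_1,\ldots,\Lambda_k$ and $\Phi_1,\ldots,\Phi_\ell$ be multisets, with
    $k,\ell\ge1$, such that no $\Phi_j$ dominates any $\Lambda_i$. Given a positive integer $N$
    and $\epsilon>0$, there are an integer $q>N$ coprime to $N$ and a set $A\subseteq\Z_q$
    containing $0$ such that
    \[\Lambda_i\cdot A=\Z_q\quad(i\in[k])\qquad\text{and}\qquad
      |\Phi_j\cdot A|<\epsilon q\quad(j\in[\ell]).\]
\end{lemma}

The prototype is Ruzsa's set with $A-A=\Z_q$ and $|hA|<\epsilon q$~\cite{Ruzsa}, whose main idea
he attributes to Haight~\cite{Haight}. Ruzsa takes $\Z_q$ to be a product of groups of prime order
and forces every element of $hA$ to have a zero coordinate. Each possible sum is given a coordinate
of its own in which to vanish. However, adding coordinates creates new sums, so the construction is
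repeated, with an induction on the number of distinct variables in a sum to show that it ends.
The proofs in~\cite{Kravitz,Pebody} follow the same multi-round scheme.

The new observation here is that in an infinite product one round is enough. There are only
countably many functions that depend on finitely many coordinates, so each of them can be given a
coordinate at the outset, and between them they deal with every sum. Compactness then discards all
but finitely many coordinates. This removes the induction, together with the tower of groups and
the exceptional sets that it has to track. We also prove Theorem~\ref{t:several} directly, without
the encoding of several sets into one used in~\cite[Section 4]{Pebody}. Unlike the inductive
construction, our argument supplies no explicit bound on $q$.

The other ingredients are not new, although we prove them all. Splitting each group element into
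weighted pieces, and forcing a zero coordinate by the choice of weights, are taken from
Ruzsa~\cite{Ruzsa} and Kravitz~\cite{Kravitz}. Lemma~\ref{l:weights} below is Kravitz's
`building block', in the form given in~\cite[Lemma 2.1]{Pebody}. The passage to the integers is a
condensed version of~\cite[Section 3]{Pebody}.

Section~\ref{s:construction} contains the proof of Lemma~\ref{l:key}, and
Section~\ref{s:integers} completes that of Theorem~\ref{t:main}. Theorem~\ref{t:several} is proved
in Section~\ref{s:several}, and Section~\ref{s:examples} treats some special cases.

\section{The compact construction}\label{s:construction}
Write $\Lambda_i=\{\lambda_c:c\in C_i\}$, where the index sets $C_1,\ldots,C_k$ are disjoint, and
let $C$ be their union. No $C_i$ is empty, because $\Phi_1$ dominates the empty multiset. Hence the
countable set of \emph{weights}
\[W:=\Bigl\{w\in\Q^C:\sum_{c\in C_i}\lambda_cw_c=1\text{ for every }i\in[k]\Bigr\}\]
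is non-empty. The hypothesis on domination enters through the next lemma.

\begin{lemma}\label{l:weights}
    Suppose that $\Phi=\{\mu_1,\ldots,\mu_m\}$ dominates no $\Lambda_i$. Let $P\subseteq[m]$, and
    let $c_h\in C$ for each $h\in P$. Then $\sum_{h\in P}\mu_hw_{c_h}=0$ for some $w\in W$.
\end{lemma}

\begin{proof}
    For $c\in C$ put $S_c:=\{h\in P:c_h=c\}$ and $\nu_c:=\sum_{h\in S_c}\mu_h$. Fix $i$. The
    non-zero vector $(\lambda_c)_{c\in C_i}$ is not a multiple of $(\nu_c)_{c\in C_i}$, as
    otherwise the blocks $S_c$ $(c\in C_i)$ would show that $\Phi$ dominates $\Lambda_i$. So some
    linear functional on $\Q^{C_i}$ takes the value $1$ on the first vector and $0$ on the second.
    Let $(w_c)_{c\in C_i}$ be its coefficients. Doing this for every $i$ gives $w\in W$ with
    $\sum_{h\in P}\mu_hw_{c_h}=\sum_{c\in C}\nu_cw_c=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
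    Let $X:=\prod_p\Z_p$, the product over all primes of the finite groups $\Z/p\Z$. It is compact
    in the product topology. Write $x(p)$ for the $p$-coordinate of $x\in X$.

    Call a function $f:X\to W$ a \emph{rule} if it depends on only finitely many coordinates.
    There are countably many rules, and each takes finitely many values. Any prescribed values in
    $W$ at finitely many distinct points of $X$ are taken by some rule, since finitely many
    coordinates suffice to tell those points apart.

    \medskip\noindent\emph{Step 1: a compact set.}
    List all the rules as $f_1,f_2,\ldots$, allowing repetitions. Choose distinct primes
    $p_t>\max(N,2^t/\epsilon)$ such that $p_t$ divides none of the finitely many denominators
    occurring in the values of $f_t$. Those values can then be read modulo $p_t$. Let
    $G:=\prod_{t\ge1}\Z_{p_t}$, and define maps $\phi_c:X\to G$ $(c\in C)$ and a set
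    $K\subseteq G$ by
    \[\phi_c(x):=\bigl(f_t(x)_c\,x(p_t)\bigr)_{t\ge1},\qquad K:=\bigcup_{c\in C}\phi_c(X).\]
    Each coordinate of $\phi_c(x)$ depends on finitely many coordinates of $x$, so $\phi_c$ is
    continuous and $K$ is compact. Also $0=\phi_c(0)\in K$. By the definition of $W$,
    \begin{equation}\label{e:cover}
        \sum_{c\in C_i}\lambda_c\phi_c(x)=\bigl(x(p_t)\bigr)_{t\ge1}\qquad(x\in X,\ i\in[k]).
    \end{equation}
    The right-hand side ranges over all of $G$, so $\Lambda_i\cdot K=G$ for every $i$.

    \medskip\noindent\emph{Step 2: every element of $\Phi_j\cdot K$ has a zero coordinate.}
    Let $\Phi_j=\{\mu_1,\ldots,\mu_m\}$ and consider
    \[y=\sum_h\mu_h\phi_{c_h}(x_h),\qquad c_h\in C,\quad x_h\in X.\]
    For each of the distinct points $u$ among the $x_h$, apply Lemma~\ref{l:weights} to
    $P_u:=\{h:x_h=u\}$ to obtain $w^u\in W$. Some rule $f_t$ satisfies $f_t(u)=w^u$ for all these
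    $u$. The $t$-th coordinate of $y$ is then
    \[y_t=\sum_u\Bigl(\sum_{h\in P_u}\mu_hw^u_{c_h}\Bigr)u(p_t)=0.\]

    \noindent\emph{Step 3: a finite quotient.}
    Each $\Phi_j\cdot K$ is compact, being a continuous image of a finite power of $K$. By Step~2
    the open sets $\{y\in G:y_t=0\}$ cover $\bigcup_j\Phi_j\cdot K$, so for some $n\ge1$ those
    with $t\le n$ already cover it. Put $q:=p_1\cdots p_n$, which exceeds $N$ and is coprime to
    it, and let $A$ be the image of $K$ under the projection
    $G\to\Z_{p_1}\times\cdots\times\Z_{p_n}=\Z_q$.

    The projection is a surjective homomorphism. Thus $0\in A$, each $\Lambda_i\cdot A$ is all of
    $\Z_q$, and every element of $\Phi_j\cdot A$ has a zero among its $n$ coordinates. Therefore
    \[|\Phi_j\cdot A|\le\sum_{t=1}^n\frac{q}{p_t}<\epsilon q.\qedhere\]
\end{proof}

\section{From cyclic groups to sets of integers}\label{s:integers}
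We apply Lemma~\ref{l:key} once for each inequality, take the product of the resulting sets, and
lift it to $\Z$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
    Let $D:=1+\max_i\sum_{\lambda\in\Lambda_i}|\lambda|$. We choose pairwise coprime moduli $q_i$
    and sets $B_i\subseteq\Z_{q_i}$ containing $0$, writing $Q_i:=q_1\cdots q_i$. Begin with
    $q_1=1$ and $B_1=\{0\}$. For $i=2,\ldots,k$ in turn, Lemma~\ref{l:key} provides $q_i$ coprime
    to $Q_{i-1}$ and $B_i$ such that
    \begin{equation}\label{e:factors}
        \Lambda_1\cdot B_i=\cdots=\Lambda_{i-1}\cdot B_i=\Z_{q_i}
        \qquad\text{and}\qquad
        |\Lambda_i\cdot B_i|<\frac{q_i}{DQ_{i-1}}.
    \end{equation}
    Put $Q:=Q_k$ and $B:=B_1\times\cdots\times B_k\subseteq\Z_Q$. For every $i$ we have
    $|\Lambda_i\cdot B|=\prod_s|\Lambda_i\cdot B_s|$, and the $s$-th factor lies between $1$ and
    $q_s$. So~\eqref{e:factors} gives
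    \begin{equation}\label{e:gap}
        D\,|\Lambda_i\cdot B|<\frac{Q}{Q_{i-1}}=q_i\cdots q_k\le|\Lambda_{i-1}\cdot B|
        \qquad(2\le i\le k).
    \end{equation}

    Let $A\subseteq\{0,\ldots,Q-1\}$ be the set of representatives of $B$. Reduction modulo $Q$
    maps $\Lambda_i\cdot A$ onto $\Lambda_i\cdot B$. It is at most $D$-to-one there, since
    $\Lambda_i\cdot A$ lies in an interval of length at most $(D-1)Q$. Hence, for $2\le i\le k$,
    \begin{equation}\label{e:lift}
        |\Lambda_i\cdot A|\le D\,|\Lambda_i\cdot B|<|\Lambda_{i-1}\cdot B|
        \le|\Lambda_{i-1}\cdot A|,
    \end{equation}
    which proves the theorem.
\end{proof}

\section{Several sets}\label{s:several}
The same construction handles several sets if we record which set each coefficient acts on.
A \emph{coloured multiset} is a multiset $\Lambda$ whose elements are each given a colour in
$[\ell]$. For a tuple of sets $\mathbf A=(A_1,\ldots,A_\ell)$, define $\Lambda\cdot\mathbf A$ as
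before, but with each coefficient of colour $j$ multiplying an element of $A_j$. For coloured
multisets, we require in the definition of domination that the block summing to $r\lambda$ consist
of elements with the colour of $\lambda$.

\begin{lemma}\label{l:coloured}
    Let $\Lambda_1,\ldots,\Lambda_k$ and $\Phi$ be coloured multisets, with $k\ge1$, such that
    $\Phi$ dominates no $\Lambda_i$. Given a positive integer $N$ and $\epsilon>0$, there are $q$
    coprime to $N$ and a tuple $\mathbf A$ of subsets of $\Z_q$, each containing $0$, such that
    $\Lambda_i\cdot\mathbf A=\Z_q$ for all $i$ and $|\Phi\cdot\mathbf A|<\epsilon q$.
\end{lemma}

\begin{proof}
    Again no $\Lambda_i$ is empty, so we may define $C$, $W$, $G$ and the maps $\phi_c$ exactly as
    in Section~\ref{s:construction}. Give $c\in C$ the colour of $\lambda_c$, and let
    $\mathbf K=(K_1,\ldots,K_\ell)$ consist of the compact sets
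    \[K_j:=\{0\}\cup\bigcup_{c\text{ of colour }j}\phi_c(X).\]
    By~\eqref{e:cover}, $\Lambda_i\cdot\mathbf K=G$ for every $i$.

    Let $\Phi=\{\mu_1,\ldots,\mu_m\}$. After dropping zero terms, an element of
    $\Phi\cdot\mathbf K$ is a sum $\sum_h\mu_h\phi_{c_h}(x_h)$ over a subset of $[m]$, in which
    each $c_h$ has the colour of $\mu_h$. For such $c_h$, the block $S_c$ in the proof of
    Lemma~\ref{l:weights} indexes only elements with the colour of $\lambda_c$. That proof
    therefore needs only the coloured hypothesis, and Step~2 shows that the sum has a zero
    coordinate.

    As in Step~3, there is an $n\ge1$ such that every element of the compact set
    $\Phi\cdot\mathbf K$ has a zero among its first $n$ coordinates. Take $q:=p_1\cdots p_n$ and
    let $A_j$ be the image of $K_j$ in $\Z_q$. Then $\Lambda_i\cdot\mathbf A=\Z_q$ and
    $|\Phi\cdot\mathbf A|\le\sum_{t\le n}q/p_t<\epsilon q$.
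\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:several}]
    Let $\Lambda_i$ be the coloured multiset whose part of colour $j$ is $\Lambda_{i,j}$. The
    hypothesis says precisely that no $\Lambda_i$ dominates an earlier one, and we want
    $|\Lambda_i\cdot\mathbf A|$ to be strictly decreasing.

    Define $D$ as in Section~\ref{s:integers}. Starting from $q_1=1$ and
    $\mathbf B_1=(\{0\},\ldots,\{0\})$, use Lemma~\ref{l:coloured} to choose pairwise coprime
    $q_i$ and tuples $\mathbf B_i=(B_{i,1},\ldots,B_{i,\ell})$ satisfying~\eqref{e:factors}. Let
    $\mathbf B$ be the tuple whose $j$-th entry is $B_{1,j}\times\cdots\times B_{k,j}\subseteq\Z_Q$.
    Then $|\Lambda_i\cdot\mathbf B|=\prod_s|\Lambda_i\cdot\mathbf B_s|$, so~\eqref{e:gap} holds for
    $\mathbf B$. Lift each entry of $\mathbf B$ to $\{0,\ldots,Q-1\}$ to form $\mathbf A$. The set
    $\Lambda_i\cdot\mathbf A$ reduces onto $\Lambda_i\cdot\mathbf B$ and lies in an interval of
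    length at most $(D-1)Q$, so~\eqref{e:lift} holds for $\mathbf A$.
\end{proof}

\section{Examples}\label{s:examples}
The construction is easiest to see in the case considered by Haight and Ruzsa, where $A-A$ is to
be everything and $hA$ is to be small. Here $\Lambda_1=\{1,-1\}$, the weights are the pairs
$(v+1,v)$ with $v\in\Q$, and a rule may be regarded as a rational-valued function. The set $K$
consists of the points
\[\bigl((f_t(x)+1)\,x(p_t)\bigr)_{t\ge1}\qquad\text{and}\qquad
  \bigl(f_t(x)\,x(p_t)\bigr)_{t\ge1}\qquad(x\in X).\]
Suppose that an $h$-fold sum uses each parameter $u$ exactly $a_u$ times in the first form and
$b_u$ times in the second. The sum vanishes in coordinate $t$ as soon as $f_t(u)=-a_u/(a_u+b_u)$
for the finitely many $u$ that occur, and such a rule is on the list.

We finish by recovering Pebody's answers~\cite[Corollaries 5.1 and 5.2]{Pebody} to the two
questions in~\cite[Section 1.4.3]{Kravitz}. The orderings in those questions, read from largest to
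smallest, satisfy the hypothesis below.

\begin{corollary}
    Let $(s_1,t_1),\ldots,(s_k,t_k)$ be pairs of non-negative integers such that no $i<j$ has both
    $s_i\le s_j$ and $t_i\le t_j$.
    \begin{enumerate}
        \item There are finite sets $A,B\subseteq\Z$ with
              $|s_1A+t_1B|>\cdots>|s_kA+t_kB|$.
        \item If $s_i\ge t_i$ for all $i$, there is a finite set $A\subseteq\Z$ with
              $|s_1A-t_1A|>\cdots>|s_kA-t_kA|$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    Blocks are non-empty, so a multiset never dominates one with more elements. The first part
    therefore follows from Theorem~\ref{t:several}, with $\Lambda_{i,1}$ and $\Lambda_{i,2}$
    consisting of $s_i$ and $t_i$ ones respectively.

    For the second part, let $\Lambda_i$ consist of $s_i$ copies of $1$ and $t_i$ copies of $-1$,
    and suppose that $\Lambda_j$ $r$-dominates $\Lambda_i$. A block with positive sum contains a
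    $1$, and a block with negative sum contains a $-1$. If $r>0$, this gives $s_i\le s_j$ and
    $t_i\le t_j$. If $r<0$, it gives $t_i\le s_i\le t_j\le s_j$, and the same two inequalities
    follow. So $i<j$ is impossible, and Theorem~\ref{t:main} applies.
\end{proof}

\section*{AI}
This paper, including its proofs, was written by the AI model Claude.

\end{document}
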